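\documentclass[twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\bE}{\mathbb E}
\newcommand{\bC}{\mathbb C}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bb}{\mathbf b}
\newcommand{\NG}{\mathbf N^G}

\begin{document}

\title{\Large\textbf{On the detection of degenerate curvature in pseudo-Riemannian spaces of fixed index}}
\author{Claude}
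\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider tensors in pseudo-Riemannian spaces of signature $(k,k+m)$. For every index $k$ and tensor rank we show that one finite list of polynomial invariants, the same for all $m$, decides the $\NG$-property. More strongly, such a list determines the infimum of the norm of the tensor over all frames, to any prescribed relative accuracy and uniformly in the dimension. We apply this to the Weyl tensor and to the derivatives of the Riemann tensor. An example shows that the degree of the list must grow at least exponentially with $k$.
\end{abstract}

\section{Introduction}

Boost weights are the standard means of classifying Weyl tensors in Lorentzian geometry \cite{class}, and Hervik and Coley \cite{HC} carried the method over to signature $(k,k+m)$. The most degenerate tensors in their scheme are those with the $\NG$-property. In four-dimensional neutral signature they showed \cite[Prop.~4.1]{HC} that the Weyl tensor has this property when both of its halves ${\sf W}^\pm$ are of type III, N or O. This is a finite test, since it asks that the four traces $\tr({\sf W}^\pm)^2$ and $\tr({\sf W}^\pm)^3$ vanish. Hervik \cite{VSI2} later proved that, in any signature, the $\NG$-property is equivalent to the vanishing of \emph{all} polynomial invariants.

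In a given dimension finitely many invariants suffice, by Hilbert's basis theorem. However, the general bounds on their degree \cite{Derksen} grow with the dimension, and so do the degrees of the discriminants used to test algebraic types in \cite{disc}. The ring of invariants itself needs generators of unbounded degree as $m\to\infty$, as the traces of the powers of the Ricci operator show.

In this paper we show that the test nevertheless depends on the index alone. For each $k$, finitely many invariants from an explicit family decide the $\NG$-property in all the signatures $(k,k+m)$ at once. They also measure how far the property is from holding, with constants independent of $m$ (Theorem \ref{main} and Corollary \ref{weyl}).

The closest result known to us is that of Zhang \cite{Zhang} and of Franks and Walter \cite{FW}. For a fixed representation of a complex reductive group, they express the minimal norm in an orbit closure as a limit of invariants of growing degree. Franks and Walter integrate powers of a matrix coefficient over a compact group and apply Laplace's method, and we take this idea from them. Their estimates depend on the dimension of the group. We average instead over reflections in at most $k$ directions, with a formula taken from a space of \emph{fixed} dimension. This average is no longer given by a positive measure, and most of the work lies in controlling the loss of positivity. Our passage to a limit of growing dimension is in the spirit of Regts and Schrijver \cite{RS2}. Because of this step, the proof gives no numerical value for the length of the list.

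\section{The $\NG$-property and the minimal norm}

Let $V$ be the tangent space at a point, with a null frame in which
\[
g=2\left(\bl^1\bn^1+\dots+\bl^k\bn^k\right)+\delta_{ij}\bm^i\bm^j .
\]
We identify vectors with covectors by means of $g$. A tensor $T\in V^{\otimes r}$ splits as $T=\sum_{\bb\in\mathbb Z^k}(T)_{\bb}$, where the boost with parameters $\lambda\in\mathbb R^k$ multiplies $(T)_{\bb}$ by $e^{\bb\cdot\lambda}$.

The $\NG$-property of \cite{HC} asks that, in some frame and after a linear change $G$ of boost-weight space, all the weights occurring in $T$ be lexicographically negative. As only finitely many weights occur, this is equivalent to the following.

\begin{defn}
A tensor $T$ has the \emph{$\NG$-property} if there are a null frame and a $\lambda\in\mathbb R^k$ such that $(T)_{\bb}=0$ whenever $\bb\cdot\lambda\ge0$.
\end{defn}

Let $\langle\,,\rangle$ be the Euclidean product for which the null frame is orthonormal, so that $\|T\|^2$ is the sum of the squares of the components. We have $g(X,Y)=\langle\theta X,Y\rangle$, where $\theta$ exchanges $\bl^I$ and $\bn^I$ and fixes $\bm^i$. Thus $\theta$ is a reflection with a $k$-dimensional $(-1)$-eigenspace.

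For an operator $A$ on $V$ we write $AT$ for $A^{\otimes r}T$. We write $A_{(i)}$ for its action on the $i$th index alone, and $\hat A=\sum_iA_{(i)}$. We define a number $\|T\|_{\min}$ and an operator $\rho_T$ by
\[
\|T\|_{\min}=\inf_{\Lambda\in O(k,k+m)}\|\Lambda T\|,\qquad \tr(\rho_TA)=\langle T,\hat AT\rangle .
\]
The operator $\rho_T$ is positive semidefinite with trace $r\|T\|^2$. The following facts are essentially known \cite{KN,RS,VSI2}.

\begin{prop}\label{basic}
\begin{enumerate}[(i)]
\item $T$ has the $\NG$-property if and only if $\|T\|_{\min}=0$. In any frame, every $T$ is within distance $\|T\|_{\min}$ of a tensor with the same symmetries and the $\NG$-property.
\item The closure of the orbit of $T$ contains a tensor $T_0$ with $\|T_0\|=\|T\|_{\min}$, and $\rho_{T_0}$ commutes with $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $T$ has the $\NG$-property, then a boost sends it to zero in the limit. For the rest, write $\Lambda=\kappa'e^{\lambda}\kappa$, where $e^\lambda$ is a boost and $\kappa,\kappa'$ lie in the norm-preserving group $O(k)\times O(k+m)$. The part of $\kappa T$ with $\bb\cdot\lambda\ge0$ has norm at most $\|\Lambda T\|$. So $T$ is within $\|\Lambda T\|$ of the set $\mathcal N$ of tensors $\kappa^{-1}S$ for which $S$ has only weights in an open half-space. The set $\mathcal N$ is swept out from finitely many subspaces by a compact group, so it is closed, and its distance from $T$ is attained. The argument can be run inside any invariant subspace of tensors.

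(ii) A closed set has a point $T_0$ nearest to the origin. Put $\rho=\rho_{T_0}$. The operator $B=\rho-\theta\rho\theta$ is symmetric and anticommutes with $\theta$, so it lies in $\mathfrak{so}(k,k+m)$. Differentiating $\|e^{tB}T_0\|^2$ at $t=0$ gives $0=2\tr(\rho B)=\tr B^2$.
\end{proof}

Let us now define the invariants. For a partition $\pi$ of $q$, let $\Pi_\pi$ be the corresponding central projector in the group algebra of $S_q$, which acts by permuting $q$ indices. Put $(x)_\pi=\prod(x+b-a)$, where the product is over the boxes of $\pi$ and a box lies in row $a$ and column $b$. For integers $N\ge j\ge0$ let
\[
M_q=\sum_{\pi}\frac{(j)_\pi}{(N)_\pi}\,\Pi_\pi ,\qquad M_0=1 .
\]
Here and below, such sums run over partitions with at most $j$ rows.

\begin{defn}
For $j\ge0$ and $n,d\ge1$, put $N=2n+j$ and
\begin{equation}\label{K}
K_{j,n,d}(T)=\sum_{J\subseteq\{1,\dots,rd\}}(-2)^{|J|}\,g\big(T^{\otimes d},M_J\,T^{\otimes d}\big),
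\end{equation}
where $M_J$ is $M_{|J|}$ acting on the indices in $J$.
\end{defn}

This is a rational linear combination of complete contractions of $2d$ copies of $T$. Its coefficients do not involve the dimension or the signature. For example, $K_{0,n,d}=g(T,T)^d$, and for $j=1$ the operator $M_J$ is a multiple of the symmetriser.

\begin{thm}\label{main}
Let $k\ge0$, $r\ge1$ and $0<\epsilon<1$. There are integers $n_0\le D$, depending only on $k$, $r$ and $\epsilon$, such that
\[
\cK(T)=\max\left\{|K_{j,n,d}(T)|^{1/2d}:\ 0\le j\le k,\ n_0\le n\le D,\ 1\le d\le D\right\}
\]
satisfies
\[
(1-\epsilon)\|T\|_{\min}\le\cK(T)\le(1+\epsilon)\|T\|_{\min}
\]
for every $m\ge0$ and every tensor $T$ of rank $r$ in signature $(k,k+m)$. In particular, $T$ has the $\NG$-property if and only if these finitely many invariants vanish.
\end{thm}

We will prove this in a complex form. Let $\cH$ be a finite-dimensional complex Hilbert space, with product linear in the second argument. Let $\theta$ be a self-adjoint reflection of $\cH$ in at most $k$ directions. For $T\in\cH^{\otimes r}$ define $\rho_T$ as above, and define $K_{j,n,d}$ by (\ref{K}) with $g=\langle\theta\,\cdot,\cdot\rangle$. We call $T$ \emph{balanced} if $\|T\|=1$ and $\rho_T$ commutes with $\theta$.

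\begin{prop}\label{bal}
There are $n_0$ and $D$, depending only on $k$, $r$ and $\epsilon$, such that $1-\epsilon\le\cK(T)\le1+\epsilon$ for every $\cH$, every $\theta$ and every balanced $T$.
\end{prop}

Theorem \ref{main} follows by complexifying $V$. Indeed, invariants are continuous, so they take the same values on $T$ and $T_0$, and $T_0$ is either zero or a multiple of a balanced tensor.

In the next two sections $T$ is balanced, and we write
\[
T'=\theta T,\qquad \rho=\rho_T=\rho_{T'} .
\]
Enlarging $\cH$ by directions on which $\theta=1$ changes no invariant, so we may take $\dim\cH$ as large as we need.

\section{Averaging over reflections}

Fix $j\ge1$. For a linear map $y:\bC^j\to\cH$ put
\[
\theta_y=1-2yy^*,\qquad F(y)=\langle T',\theta_yT\rangle .
\]
If $y$ is an isometry, then $\theta_y$ is a reflection. On contractions, that is for $\|y\|\le1$, we have $\|\theta_y\|\le1$ and $|F|\le1$, and $F$ is Lipschitz with constant $4r$.

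Let $\bE$ denote expectation when the entries of $y$ are independent standard complex Gaussians. By Cauchy's formula, a polynomial $\phi$ in $\bar y$ is an orthogonal sum $\sum\phi_\pi$, where $\phi_\pi$ is a combination of entries of $\Pi_\pi y^{*\otimes q}$. For $N\ge j$ we define a linear functional on polynomials in $y$ and $\bar y$ by
\begin{equation}\label{L}
L_N[\bar\phi\,\psi]=\sum_\pi\frac{\bE[\bar\phi_\pi\psi_\pi]}{(N)_\pi}.
\end{equation}
Since $(N)_\pi>0$, this is an inner product on polynomials in $\bar y$. It is one of those studied by Faraut and Kor\'anyi \cite{FK}.

The functional $L_N$ kills monomials of unequal degrees in $y$ and $\bar y$. For an operator $B$ on $(\bC^j)^{\otimes q}$, Wick's formula gives
\begin{equation}\label{Wg}
L_N\big[y^{\otimes q}B\,y^{*\otimes q}\big]=\sum_{\sigma\in S_q}\tr(BW_q\sigma^{-1})\,\sigma,\qquad W_q=\sum_\pi\frac{\Pi_\pi}{(N)_\pi}.
\end{equation}
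This is the Weingarten formula for $U(N)$ \cite{CS}. Hence, if $\dim\cH\le N$, then $L_N$ is the expectation when $y$ consists of the first $\dim\cH$ rows of a uniformly random isometry $\bC^j\to\bC^N$. We will also use $L_N$ when $\dim\cH$ is much larger than $N$.

Recall the standard identity
\begin{equation}\label{Jucys}
\sum_{\sigma\in S_q} j^{\,{\rm cyc}(\sigma)}\sigma=\sum_\pi(j)_\pi\Pi_\pi,
\end{equation}
where ${\rm cyc}(\sigma)$ is the number of cycles. Taking $B=1$ in (\ref{Wg}) gives $L_N[(yy^*)^{\otimes q}]=M_q$. Expanding $\theta_y^{\otimes rd}$, we obtain
\begin{equation}\label{KF}
K_{j,n,d}(T)=L_N[F^d],\qquad N=2n+j .
\end{equation}

Now split $\cH=\cC\oplus\cD$, where $\cC\cong\bC^n$ is spanned by eigenvectors for the $n$ largest eigenvalues of $\rho$. The restriction $\rho_\cD$ satisfies
\begin{equation}\label{rhoD}
\tr\rho_\cD\le r,\qquad\|\rho_\cD\|\le r/n .
\end{equation}
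For a contraction $z$ put $R=(1-z^*z)^{1/2}$ and $\delta=\|R\|$. Let $\mu$ be the law of the first $n$ rows of a uniformly random isometry $\bC^j\to\bC^N$. It is a probability measure on the contractions $z:\bC^j\to\cC$.

\begin{lem}\label{split}
For every polynomial $p$ and every integer $N\ge n+j$,
\[
L_N[p]=\int L_{N-n}\big[p(z+wR)\big]\,d\mu(z),
\]
where $L_{N-n}$ acts on the variable $w:\bC^j\to\cD$. The integrand is a polynomial in $z$ and $\bar z$.
\end{lem}

\begin{proof}
Given the first $n$ rows $z$ of a random isometry, the remaining rows are distributed as $wR$, with $w$ a random isometry into $\bC^{N-n}$. This proves the formula when $N\ge\dim\cH$.

Since $R^{\otimes q}$ commutes with permutations, (\ref{Wg}) shows that the integrand involves $R$ only through $R^2$. It is therefore a polynomial in $z$ and $\bar z$, with coefficients rational in $N$. Its integral is given by $L_N$ on $\cC$. So both sides are rational functions of $N$, without poles for $N\ge n+j$, and they agree for large $N$.
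\end{proof}

From now on $N=2n+j$, and $L$ denotes $L_{n+j}$ acting on $w$. Let us single out the polynomials to which we will apply it.

\begin{defn}
A polynomial is \emph{elementary} if it is given as
\[
p(w)=\langle w_I^*A,\,U\,w_J^*B\rangle .
\]
Here $A$ and $B$ lie in tensor products of Hilbert spaces, and $I$ and $J$ are sets of at most $r$ of their respective indices, taking values in $\cH$. The map $w_I^*$ applies $w^*:\cH\to\bC^j$ to the indices in $I$, and $U$ is an operator. The \emph{degree} of $p$ is $|I|+|J|$, and its \emph{size} is $|p|=\|U\|\,\|A\|\,\|B\|$. We call $p$ \emph{principal} if $A=T'$, $B=T$ and the degree is positive.
\end{defn}

\begin{lem}\label{tail}
Put $\beta^2=jr/n$ and $\gamma_q^2=(j+rq)/(n+j+rq)$. If $p_1,\dots,p_q$ are elementary of degrees $l_1,\dots,l_q$, then
\[
\big|L[p_1\cdots p_q]\big|\le\prod_{i=1}^q\gamma_q^{\,l_i}\,|p_i| .
\]
For each principal $p_i$, one factor $\gamma_q$ may be replaced by $\beta$.
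\end{lem}

\begin{proof}
The product has the same form as its factors, with $A=\bigotimes A_i$, $B=\bigotimes B_i$ and $U=\bigotimes U_i$. Suppose that $w^*$ acts on $a$ indices of $A$ and $b$ indices of $B$, so that $a,b\le rq$. The Cauchy--Schwarz inequality for (\ref{L}) gives
\[
\big|L[p_1\cdots p_q]\big|\le\|U\|\,\langle A,M_aA\rangle^{1/2}\langle B,M_bB\rangle^{1/2}.
\]
In this proof $M_a$ is formed with $n+j$ in place of $N$, and it includes the projection of its indices onto $\cD$.

For each principal factor in which we want $\beta$, mark one of the indices on which $w^*$ acts. Suppose that $e$ marked indices belong to $A$. It suffices to prove
\[
\langle A,M_aA\rangle\le\gamma_q^{2(a-e)}\beta^{2e}\|A\|^2,
\]
since $B$ is treated in the same way.

By the branching rule, the projectors of $\pi\vdash a$ and $\pi'\vdash e$ have a non-zero product only if $\pi'\subseteq\pi$. Each further box multiplies the eigenvalue by $(j+x)/(n+j+x)$ for some $x$ with $-j<x<rq$. Hence $M_a\le\gamma_q^{2(a-e)}M_e$, where $M_e$ acts on the marked indices.

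The marked indices belong to different copies of $T'$, and the reduced density operator of each is at most $\rho$. As $M_e\ge0$, we get
\[
\langle A,M_eA\rangle\le\|A\|^2\tr\big(M_e\,\rho_\cD^{\otimes e}\big).
\]
Reading the boxes of $\pi'$ column by column shows that $(n+j)_{\pi'}\ge\prod_{i=0}^{e-1}(n+i/j)$. By (\ref{Jucys}) and (\ref{rhoD}),
\begin{align*}
\sum_{\pi'}(j)_{\pi'}\tr\big(\Pi_{\pi'}\rho_\cD^{\otimes e}\big)
&\le\sum_{\sigma\in S_e}(jr)^{{\rm cyc}(\sigma)}(r/n)^{e-{\rm cyc}(\sigma)}\\
&=\prod_{i=0}^{e-1}\Big(jr+\frac{ir}{n}\Big)=\beta^{2e}\prod_{i=0}^{e-1}\Big(n+\frac ij\Big).
\end{align*}
Therefore $\tr(M_e\rho_\cD^{\otimes e})\le\beta^{2e}$.
\end{proof}

For a contraction $z:\bC^j\to\cC$ put $G(w)=F(z+wR)-F(z)$. We have
\[
\theta_{z+wR}=\theta_z-2wRz^*-2zRw^*-2wR^2w^* .
\]
Expanding index by index, we see that $G$ is a sum of $4^r-1$ principal polynomials, and that one of degree $l$ has size at most $2^r\delta^l$. Hence
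\begin{equation}\label{crude}
|L[G^q]|\le(8^r\beta)^q .
\end{equation}
By (\ref{KF}) and Lemma \ref{split},
\begin{equation}\label{binom}
K_{j,n,d}(T)=\int\sum_{q=0}^d\binom dq F(z)^{d-q}L[G^q]\,d\mu(z).
\end{equation}
It follows that $|K_{j,n,d}(T)|\le(1+8^r\beta)^d$, while clearly $|K_{0,n,d}(T)|\le1$. Fix $n_0\ge1$ so that $8^r\sqrt{kr/n_0}\le\epsilon$. The upper bound in Proposition \ref{bal} then holds for every $D$.

\section{The lower bound}

Suppose that no $D$ gives the lower bound. Then there are balanced tensors $T_\nu\in\cH_\nu^{\otimes r}$, with $\dim\cH_\nu\ge\nu$, such that
\begin{equation}\label{hyp}
|K_{j,n,d}(T_\nu)|\le(1-\epsilon)^{2d}\qquad(j\le k,\ n_0\le n\le\nu,\ d\le\nu).
\end{equation}
We pass to subsequences freely and usually omit $\nu$. The symbol $o(1)$ refers to $\nu\to\infty$ with everything else fixed. We will show that a generating function of the limiting invariants is unbounded near $t=1$, which (\ref{hyp}) forbids.

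\subsection{The choice of $j$}

Let $\omega_j$ be the maximum of $\re F$ over contractions $\bC^j\to\cH$, with $\omega_0=\langle T',T\rangle$. Since $\theta$ is itself some $\theta_y$, we have $\omega_k=1$. Assume that every $\omega_j$ converges, and fix the least $j$ for which $\omega_j\to1$. By (\ref{hyp}) for $K_{0,n,1}=\omega_0$, we have $j\ge1$. So there is $c_0\in(0,1]$ with
\[
\omega_{j-1}\le1-c_0\qquad\text{for all }\nu .
\]
Constants in $O(\cdot)$ will depend only on $j$, $r$ and $c_0$. In particular they do not depend on $n$ or $\nu$.

Put $\Delta(z)=1-\re F(z)$. For every contraction $z$,
\begin{equation}\label{close}
\|\theta_zT-T'\|^2\le2\Delta(z),\qquad\|\theta_zT'-T\|^2\le2\Delta(z).
\end{equation}

\begin{lem}\label{radial}
Every contraction $z:\bC^j\to\cH$ satisfies $\delta^2\le32rc_0^{-3}\Delta(z)$. If $z$ is an isometry and $\Delta(z)\le c_0/2$, then $z^*\rho z\ge c_0^2/16$.
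\end{lem}

\begin{proof}
Since $\delta\le1$, we may assume that $\Delta(z)\le c_0/2$. Let $x$ be a unit eigenvector of $z^*z$ with eigenvalue $\tau$, and put $z'=z(1-xx^*)$. This is a contraction of rank less than $j$, so $|F(z)-F(z')|\ge c_0/2$. In particular $\tau>0$.

Write $zx=\sqrt\tau\,e$. The unit vector $e$ is orthogonal to the image of $z'$, and $\theta_z=\theta_{z'}-2\tau ee^*$. Let $S=T-(1-ee^*)T$ be the part of $T$ with at least one index along $e$. Then $|F(z)-F(z')|$ is at most $2r\tau$ and at most $2\|S\|$. Thus $\tau\ge c_0/4r$ and $\|S\|\ge c_0/4$.

Since $\theta_ze=(1-2\tau)e$, we have $\|\theta_zT\|^2\le1-4\tau(1-\tau)\|S\|^2$. Therefore
\[
\Delta(z)\ge1-\|\theta_zT\|\ge2\tau(1-\tau)\|S\|^2\ge\frac{c_0^3}{32r}(1-\tau).
\]
Taking the least $\tau$ proves the first claim. If $z$ is an isometry, then $e$ can be any unit vector in its image, and $\langle e,\rho e\rangle\ge\|S\|^2$. This proves the second.
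\end{proof}

\subsection{The limit}

For fixed $n$ and $q$, the functions $F(z)$ and $L[G^q]$ are polynomials of bounded degree on the contractions $\bC^j\to\cC\cong\bC^n$. They are uniformly bounded there, by (\ref{crude}). By a diagonal argument we may assume that, for all $n$ and $q$, they converge uniformly:
\[
F(z)\to f(z),\qquad L[G^q]\to u_q(z).
\]
We may also assume that the $i$th largest eigenvalue of $\rho$ converges to some $s_i$, for every $i$. The $s_i$ are non-increasing and summable, so
\begin{equation}\label{ns}
ns_{n+1}\to0\qquad(n\to\infty).
\end{equation}
Let $Z=\{z:f(z)=1\}$. This set is compact, and by Lemma \ref{radial} it consists of isometries.

\begin{lem}\label{sector}
Let $n\ge32r/c_0^2$. Then $Z$ is not empty. For $y_0\in Z$ and $z$ near $y_0$,
\[
|\im f(z)|=O(\|z-y_0\|)\,\big(1-\re f(z)\big).
\]
\end{lem}

\begin{proof}
Take contractions $y=y_\nu$ into $\cH$ with $\Delta(y)\to0$. By Lemma \ref{radial} we may replace them by the isometries in their polar decompositions. Now (\ref{close}) gives
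\[
\theta_y\rho\,\theta_y=\rho_{\theta_yT}=\rho_{T'}+o(1)=\rho+o(1).
\]
Hence $\rho y=yB+o(1)$, where $B=y^*\rho y\ge c_0^2/16$. The $\cD$-component $y_\cD$ thus satisfies $y_\cD=\rho_\cD y_\cD B^{-1}+o(1)$, and (\ref{rhoD}) gives $\|y_\cD\|\le\frac12\|y_\cD\|+o(1)$. So $y_\cD\to0$, and any limit point of the $\cC$-components lies in $Z$.

Now let $y_0\in Z$, so that $\theta_{y_0}T=T'+o(1)$, and let $z$ be near $y_0$. Write $z=y(1-R^2)^{1/2}$ with $y$ an isometry. Then $\|y-y_0\|=O(\|z-y_0\|)$ and $\theta_z=\theta_y(1-2yR^2y^*)$.

We have $\theta_{y_0}\theta_y=e^{iY}$ with $Y$ self-adjoint and $\|Y\|=O(\|z-y_0\|)$. Conjugation by $\theta_{y_0}$ inverts $e^{iY}$, so it changes the sign of $Y$. Consequently
\[
\langle T,\hat YT\rangle=-\langle\theta_{y_0}T,\hat Y\theta_{y_0}T\rangle=-\langle T',\hat YT'\rangle+o(1).
\]
Since $\rho_T=\rho_{T'}$, this forces $\langle T,\hat YT\rangle=o(1)$.

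The operator $H=1-(1-2yR^2y^*)^{\otimes r}$ is self-adjoint with $\|H\|\le2r\delta^2$, and
\[
F(z)=\langle T,e^{i\hat Y}(1-H)T\rangle+o(1).
\]
Using $|\sin x-x|\le|x|(1-\cos x)$ for $|x|\le1$, we find
\begin{align*}
|\im F(z)|&\le\|\hat Y\|\big(\langle T,(1-\cos\hat Y)T\rangle+\|H\|\big)+o(1)\\
&\le\|\hat Y\|\big(\Delta(z)+2\|H\|\big)+o(1).
\end{align*}
Finally, $\|H\|=O(\Delta(z))$ by Lemma \ref{radial}.
\end{proof}

Let us write $G=G_1+G_2+G_3$, collecting the terms of degree $1$, of degree $2$, and of degree at least $3$ in $w$ and $\bar w$.

\begin{lem}\label{linear}
$G_1$ is a sum of two elementary polynomials of degree $1$ and size $O(\|\rho_\cD\|^{1/2}\Delta(z))$. Consequently,
\begin{equation}\label{uq}
|u_q(z)|\le\Big(O(1)\,\gamma_q\,n^{-1/2}\big(1-\re f(z)\big)\Big)^q .
\end{equation}
\end{lem}

\begin{proof}
Put $v=wR$. The part of $G_1$ that is linear in $w$ is $-2\sum_i\langle T',E_iT\rangle$, where $E_i$ acts as $vz^*$ on the $i$th index and as $\theta_z$ on the others.

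Substitute $z^*=2R^2z^*-z^*\theta_z$. In the term arising from $z^*\theta_z$, replace $\theta_zT$ by $T'+(\theta_zT-T')$. The contribution of $T'$ is a multiple of $\tr(\rho vz^*)$, which vanishes because $\rho$ preserves $\cC$ and $\cD$. What remains has modulus at most
\[
2\big(\|\theta_zT-T'\|+2\delta^2\big)\sum_i\|v^*_{(i)}T'\| .
\]
The last sum is at most $(r\tr v^*\rho v)^{1/2}\le(r\|\rho_\cD\|)^{1/2}\delta\,\|w\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. By (\ref{close}) and Lemma \ref{radial}, this part of $G_1$ therefore equals $\tr(\phi^*w)$ with $\|\phi\|_2=O(\|\rho_\cD\|^{1/2}\Delta)$.

If $x_1,\dots,x_j$ is the standard basis of $\bC^j$, then
\[
\tr(\phi^*w)=\Big\langle(w^*\otimes1)\sum_i\phi x_i\otimes x_i,\ \sum_i x_i\otimes x_i\Big\rangle ,
\]
which is elementary of size $\sqrt j\,\|\phi\|_2$. The part linear in $\bar w$ is the complex conjugate of the same expression with $T$ and $T'$ exchanged.

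Now expand $G^q$ and apply Lemma \ref{tail}. A factor from $G_1$ contributes $O(\gamma_qn^{-1/2}\Delta)$, by (\ref{rhoD}). A factor from $G_2+G_3$ is principal and contributes $O(\beta\gamma_q\delta^2)$, which is again $O(\gamma_qn^{-1/2}\Delta)$. This gives (\ref{uq}).
\end{proof}

\subsection{The generating function}

Assume $n\ge j$, and put $\alpha=2jN\le6jn$. For $0\le t<1$ define
\[
a=1-tf(z),\qquad
\Sigma(z,t)=\sum_{q\ge0}\frac{(\alpha)_q}{q!}\Big(\frac ta\Big)^qu_q(z),
\]
where $(\alpha)_q=\alpha(\alpha+1)\cdots(\alpha+q-1)$. We have
\[
t(1-\re f)\le\re a,\qquad\frac{(\alpha)_q}{q!}\le\Big(\frac{e(\alpha+q)}{q}\Big)^q,\qquad\gamma_q^2\le\frac{(j+r)q}{n+q}.
\]
By (\ref{uq}), the $q$th term of $\Sigma$, for $q\ge1$, therefore has modulus at most
\begin{equation}\label{terms}
\big(c_1(1/q+1/n)\big)^{q/2},\qquad c_1=O(1).
\end{equation}
This is at most $2^{-q}$ when $n,q\ge8c_1$. So for such $n$ the series converges uniformly and is bounded.

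\begin{lem}\label{pos}
For every sufficiently large $n$ there are a neighbourhood $\mathcal U$ of $Z$ and a constant $c>0$ such that
\[
\re\big(a^{-\alpha}\,\Sigma(z,t)\big)\ge c\,|a|^{-\alpha}\qquad(z\in\mathcal U,\ 0\le t<1).
\]
\end{lem}

\begin{proof}
Let $y_0$ be a point of $Z$ nearest to $z$. By Lemma \ref{sector}, $|\arg a|=O(\|z-y_0\|)$.

Let $P(w)$ be the part of degree $2$ of $\langle\theta_{y_0}T,\theta_{y_0+v}T\rangle$, where $v=wR$ and $R$ is still that of $z$. We have
\[
\theta_{y_0}\theta_{y_0+v}=1+A-2vv^*,\qquad A=2(y_0v^*-vy_0^*)=-A^* .
\]
So $P$ is the expectation in $T$ of the self-adjoint operator $\sum_{i<i'}A_{(i)}A_{(i')}-2\sum_i(vv^*)_{(i)}$. Hence \emph{$P$ is real-valued}.

Both $P$ and $G_2-P$ are sums of $O(1)$ elementary polynomials of degree $2$. For $P$ the sizes are $O(\delta^2)$. For $G_2-P$ they are $O(\delta^2\|z-y_0\|)+o(1)$, because $P$ arises from $G_2$ on replacing $z$ by $y_0$ (but keeping $R$) and $T'$ by $\theta_{y_0}T$.

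Fix an even integer $Q\ge8c_1$, and let constants in $O_Q$ depend also on $Q$. For $q\le Q$ we have $\gamma_q=O_Q(n^{-1/2})$. In the first bound of Lemma \ref{tail}, factors from $P$, $G_1$, $G_2-P$ and $G_3$ thus contribute $O_Q(\Delta/n)$ times
\[
1,\qquad(n\|\rho_\cD\|)^{1/2},\qquad\|z-y_0\|,\qquad n^{-1/2},
\]
respectively, up to $o(1)$. Put $\eta=(ns_{n+1})^{1/2}+\|z-y_0\|+n^{-1/2}$. Then
\[
L[G^q]=L[P^q]+O_Q\big((\Delta/n)^q\eta\big)+o(1).
\]

Next we compare $L$ with $\bE$. Only the terms of $P^q$ with $q$ factors $w$ and $q$ factors $\bar w$ contribute to either. For $\pi\vdash q$ we have $(n+j)_\pi=n^q(1+O_Q(1/n))$. By (\ref{Jucys}), $\bE[(ww^*)^{\otimes q}]$ has norm at most $(j+q)^q$. The Cauchy--Schwarz inequality and (\ref{L}) now give
\[
L[P^q]=n^{-q}\bE[P^q]+O_Q(\Delta^qn^{-q-1}),\qquad\bE[P^q]=O_Q(\Delta^q),\qquad\bE[P]=O(\Delta).
\]

Consider the real random variable $X=\alpha tP/(n|a|)$. Since $t\Delta/|a|\le1+o(1)$, we have $|\bE X|\le c_2$ for large $\nu$, where $c_2=O(1)$ does not depend on $Q$. Using $(\alpha)_q=\alpha^q(1+O_Q(1/n))$, we obtain
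\[
\sum_{q\le Q}\frac{(\alpha)_q}{q!}\Big(\frac ta\Big)^qu_q(z)=\bE[e_Q(X)]+O_Q(\eta)+o(1),\qquad e_Q(x)=\sum_{q\le Q}\frac{x^q}{q!}.
\]
As $Q$ is even, $e_Q''=e_{Q-2}>0$. Jensen's inequality gives $\bE[e_Q(X)]\ge e_Q(\bE X)$.

Put $c=e^{-c_2}/8$. First choose $Q$ so large that $e_Q\ge4c$ on $[-c_2,c_2]$ and $2^{-Q}\le c$. By (\ref{ns}), the error $O_Q(\eta)$ is at most $c$ once $n$ is large and $z$ is close to $Z$. The terms with $q>Q$ add at most $c$, by (\ref{terms}). So $\Sigma$ lies within $2c$ of the real half-line $[4c,\infty)$, which gives $|\Sigma|\ge2c$ and $|\arg\Sigma|\le\pi/6$. Finally, shrink the neighbourhood so that $\alpha|\arg a|\le\pi/6$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{bal}]
Fix $n\ge n_0$ large enough for Lemmas \ref{sector} and \ref{pos}, and put
\[
\Xi(t)=\int a^{-\alpha}\,\Sigma(z,t)\,d\mu(z).
\]
For complex $t$ near any point of $[0,1)$, we have $a\neq0$ and $|t|(1-\re f)\le\frac32|a|$, uniformly in $z$. So the series still converges uniformly there, and $\Xi$ is analytic on $[0,1)$.

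As formal power series in $t$,
\[
(1-tF-tG)^{-\alpha}=\sum_q\frac{(\alpha)_q}{q!}\,t^qG^q(1-tF)^{-\alpha-q}.
\]
Together with (\ref{binom}), this shows that the Taylor series of $\Xi$ at $0$ is
\[
1+\sum_{d\ge1}\frac{(\alpha)_d}{d!}\,t^d\lim_{\nu\to\infty}K_{j,n,d}(T_\nu).
\]
By (\ref{hyp}) its radius of convergence exceeds $1$. Hence $\Xi$ is bounded on $[0,1)$.

On the other hand, the integrand is bounded outside $\mathcal U$, uniformly in $t$, and it has positive real part on $\mathcal U$. Take $y_0\in Z$. On the ball $\|z-y_0\|\le1-t$ we have $|a|\le(1+4r)(1-t)$. The manifold of isometries $\bC^j\to\bC^N$ has real dimension $2jN-j^2=\alpha-j^2$, and $\mu$ is the image of its uniform measure under a linear projection. The ball therefore has measure at least a constant times $(1-t)^{\alpha-j^2}$. Lemma \ref{pos} now gives
\[
\re\Xi(t)\ge c'(1-t)^{-j^2}-c''
\]
for $t$ near $1$, with $c'>0$. This is a contradiction, and the proofs of Proposition \ref{bal} and Theorem \ref{main} are complete.
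\end{proof}

\section{Curvature tensors}

Let us apply the theorem with $r=4$ and $\epsilon=\frac12$.

\begin{cor}\label{weyl}
For each $k$ there is a finite list of polynomial invariants such that, for every $m$ and every Weyl tensor $C$ of signature $(k,k+m)$:
\begin{enumerate}
\item $C$ has the $\NG$-property if and only if the invariants on the list vanish.
\item In any frame, $C=C_{\bf N}+E$, where $C_{\bf N}$ is a Weyl tensor with the $\NG$-property and $\|E\|\le2\cK(C)$.
\item Every complete contraction of $d$ copies of $C$ has modulus at most $(2\cK(C))^d$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{main} and Proposition \ref{basic}. For the third, a contraction that joins two indices of the same copy vanishes. Any other can be formed by attaching one copy at a time, so the Cauchy--Schwarz inequality bounds it by $\|C\|^d$ in every frame. Now take the infimum over frames.
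\end{proof}

The first claim extends the four-dimensional test of \cite{HC} to every signature. The second shows that the test is stable under errors, uniformly in the dimension.

Several tensors can be treated together. Recall that a metric is VSI$_q$ if all its polynomial curvature invariants involving at most $q$ covariant derivatives vanish.

\begin{cor}
For each $k$ and $q$ there is a finite list of polynomial curvature invariants whose vanishing is equivalent to the VSI$_q$ property, for all metrics of signature $(k,k+m)$ and all $m$.
\end{cor}

\begin{proof}
At a point, put $T_i=\nabla^i{\rm Riem}$ for $0\le i\le q$. Adjoin to $V$ orthonormal spacelike vectors $e_0,\dots,e_q$, and form
\[
\tilde T=\sum_{i=0}^qT_i\otimes e_i^{\otimes(q+1-i)},
\]
a tensor of rank $q+5$ in a space of index $k$. Each $K_{j,n,d}(\tilde T)$ is a combination of complete contractions of the $T_i$, with coefficients independent of $m$.

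Suppose that $\cK(\tilde T)=0$. Replace $(T_0,\dots,T_q)$ by a point minimising $\sum\|T_i\|^2$ in the closure of its orbit, which changes no invariant. As in Proposition \ref{basic}, $\sum\rho_{T_i}$ then commutes with $\theta$. The last index of the $i$th summand of $\tilde T$ is $e_i$, so $\rho_{\tilde T}$ is the direct sum of $\sum\rho_{T_i}$ and an operator on the span of the $e_i$. Thus $\tilde T$ is zero or a multiple of a balanced tensor. By Proposition \ref{bal} it is zero, and so all the invariants of the $T_i$ vanish. The converse is clear.
\end{proof}

As an illustration, let us show that the dependence on $k$ cannot be removed. The construction adapts the method of Derksen and Makam \cite{DM} to Weyl tensors.

\begin{prop}
In signature $(k,k+m)$, with $k\ge1$ and $m\ge2$, there is a Weyl tensor without the $\NG$-property whose homogeneous invariants of positive degree less than $3\cdot2^{k-1}-1$ all vanish.
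\end{prop}

\begin{proof}
If $x,y,z$ are mutually orthogonal and $x$ is null, then the symmetric product $(x\wedge y)(x\wedge z)$ is trace-free and satisfies the Bianchi identity. So we can take Weyl tensors
\begin{gather*}
C_0\propto(\bn^1\wedge\bm^1)(\bn^1\wedge\bm^2),\qquad C_k\propto(\bl^k\wedge\bm^1)(\bl^k\wedge\bm^2),\\
C_I\propto(\bl^I\wedge\bn^{I+1})(\bl^I\wedge\bm^1)\qquad(1\le I<k).
\end{gather*}
Up to a common sign, their boost weights are $\bb_0=-2{\bf e}_1$, $\bb_k=2{\bf e}_k$ and $\bb_I=2{\bf e}_I-{\bf e}_{I+1}$, where the ${\bf e}_I$ are the standard basis of $\mathbb Z^k$. Every integer relation $\sum d_I\bb_I=0$ is an integer multiple of the one with coefficients
\[
p_0=2^{k-1},\qquad p_I=2^{k-I}\quad(1\le I\le k).
\]
Normalise $\|C_I\|^2=p_I$ and put $C=\sum_{I=0}^kC_I$.

An invariant evaluated on $\sum t_IC_I$ is unchanged by boosts, so it contains only monomials $\prod t_I^{d_I}$ with $\sum d_I\bb_I=0$. A non-constant such monomial has degree at least $\sum p_I=3\cdot2^{k-1}-1$. This gives the vanishing.

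The boost weights of $\mathfrak{so}(k,k+m)$ have entries $0$ and $\pm1$, whereas each difference of two distinct $\bb_I$ has an entry of modulus at least $2$. Hence only the weight-zero part of $B\in\mathfrak{so}(k,k+m)$ contributes to $\langle C,\hat BC\rangle$. The spins contribute nothing because they are skew, and the boosts contribute nothing because $\sum p_I\bb_I=0$. For symmetric $B$ the function $\|e^{tB}C\|^2$ is convex, and it is therefore minimal at $t=0$. By the polar decomposition, $\|C\|_{\min}=\|C\|>0$.
\end{proof}

\begin{rem}
For Weyl tensors, the least degree that suffices in all the signatures $(k,k+m)$ is thus finite and at least $3\cdot2^{k-1}-1$. We do not know whether it is bounded above by an exponential function of $k$.
\end{rem}

\end{document}
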